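\documentclass[aps,preprintnumbers,amsmath,amssymb]{revtex4}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Nonlinear scalar field condensation around reflecting shells in Anti-de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static charged scalar hair outside planar reflecting shells in Anti-de Sitter (AdS) spacetimes, keeping the full backreaction on the metric and the Maxwell field. For Dirichlet and Neumann conditions and any number of nodes, we derive the best possible upper bound on the shell radius in terms of the total mass, the scalar mass and the product of the scalar and shell charges. We prove that nonlinear hair exists on whole intervals of radii, whereas linearized hair requires discrete radii. Under an explicit condition on the shell charge, nonlinear hair exists if and only if the radius is smaller than the corresponding discrete radius, and the hair then lowers the total mass. We also obtain explicit nonlinear bounds for spherical shells.
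\end{abstract}

\maketitle

\section{Introduction}

No hair theorems strongly restrict the static scalar fields that can surround a black hole \cite{Bekenstein,HR}. A horizon is not essential for such results. Hod proved that a neutral star with a reflecting surface carries no scalar hair either \cite{Hod1}, and Bhattacharjee and Sarkar extended this to backgrounds with a cosmological constant \cite{BS}.

Electric charge changes the conclusion. In asymptotically flat space, charged reflecting shells and stars support linearized charged scalar fields at a discrete and bounded set of radii \cite{Hod2,Hod3,Peng1,Peng2}. The allowed radii can be varied continuously if an adjustable outer box is added \cite{Peng1}.

The AdS problem was posed by Peng, Wang and Liu \cite{PWL}. They placed a test field of mass $m$ and charge $q$ outside a planar shell of radius $r_s$ and charge $Q$, with the metric approximated by pure AdS of radius $L$. They found discrete hairy radii determined by Bessel functions, and for Dirichlet shells they proved
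\begin{equation}\label{oldshell}
r_s^4\leqslant\frac{q^2Q^2L^4}{m^2L^2+5/4}.
\end{equation}
Peng \cite{Peng3} then treated a test field on the planar Reissner--Nordstr\"om--AdS background of mass $M$ and obtained
\begin{equation}\label{oldstar}
r_s\leqslant\max\Big\{\sqrt{QL},\ (4ML^2)^{1/3},\ 2^{1/4}\sqrt{qQL/m}\Big\}.
\end{equation}

These results on charged objects are all linear in the scalar field. Hair of finite amplitude screens the charge and increases the gravitational redshift, and the two effects act on the threshold in opposite directions. Backreaction was included for asymptotically flat stars in \cite{Peng4}. The bound given there contains radii beyond which the unknown solution is close to its asymptotic form, and those radii are not estimated. For AdS black holes, Zheng rigorously constructed hairy solutions bifurcating from the bald ones \cite{Zheng}. We are not aware of an existence proof, or of an explicit radius bound, for self-gravitating hair around a charged reflecting shell.

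Here we provide both. Let $M\geqslant0$ be the total mass and $Q_s$ the charge on the shell. We show that every hairy Dirichlet shell of the coupled Einstein--Maxwell--scalar system satisfies
\begin{equation}\label{headline}
\frac{r_s^2}{L^2}-\frac{2M}{r_s}<\frac{|qQ_s|}{2j_{\nu,1}},\qquad \nu=\frac14\sqrt{9+4m^2L^2},
\end{equation}
where $j_{\nu,1}$ is the first positive zero of $J_\nu$. This follows from an optimal bound that also covers Neumann shells and excited states. We then construct nonlinear hair, with no restriction on its amplitude, at every radius between $(2ML^2)^{1/3}$ and the linear hairy radius. Finally, for
\begin{equation}\label{weak}
\frac{r_s^2}{L^2}-\frac{2M}{r_s}\geqslant\frac{2Q_s^2}{r_s^2},
\end{equation}
a range that contains the light shells of \cite{PWL}, we prove that the linear radius is the exact threshold of the nonlinear theory.

Section II sets up the equations and derives the estimates used later. Section III treats the upper bounds, the construction, the exact threshold and spherical shells, in that order. Section IV contains our conclusions.

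\section{Field equations and boundary conditions}

We add the gravitational term to the matter Lagrangian of \cite{PWL}. In units $4\pi G=1$,
\begin{equation}
\mathcal{L}=\frac14\Big(\mathcal{R}+\frac{6}{L^2}\Big)-\frac14F_{\mu\nu}F^{\mu\nu}-|\nabla\Psi-iqA\Psi|^2-m^2|\Psi|^2,\qquad m^2\geqslant0 .
\end{equation}
The static planar ansatz is
\begin{equation}
ds^2=-\sigma^2g\,dt^2+\frac{dr^2}{g}+r^2d\mathbf{x}^2,\qquad A=\phi(r)\,dt,\qquad \Psi=\frac{\psi(r)}{\sqrt2},
\end{equation}
with $\psi$ real. We set $L=1$ by scaling and write
\begin{equation}
N=\sigma g,\qquad H=\sigma^2g,\qquad
\cA=N\psi'^2,\qquad \cB=\frac{q^2\phi^2\psi^2}{N},\qquad \cC=m^2\sigma\psi^2 .
\end{equation}
Let $\cQ(r)$ be the charge inside radius $r$. Up to normalization, the field equations are those of \cite{HHH}:
\begin{align}
&\sigma'/\sigma=r(\cA+\cB)/N,\label{eqsigma}\\
&(rN)'=\sigma\big(3r^2-\cQ^2/r^2\big)-r^2\cC,\label{eqN}\\
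&\phi'=-\sigma\cQ/r^2,\qquad \cQ'=-q^2r^2\psi^2\phi/N,\label{eqMax}\\
&(r^2N\psi')'+r^2\big(q^2\phi^2/N-m^2\sigma\big)\psi=0.\label{eqpsi}
\end{align}

As in \cite{PWL}, the shell is an inner boundary whose interior is not modelled, and the potential vanishes at infinity. We require $\sigma,N>0$ on $[r_s,\infty)$ and, as $r\to\infty$,
\begin{equation}\label{infinity}
\sigma\to1,\quad \phi\to0,\quad r^3-rg\to2M,\quad r^\Delta\psi\to a,\quad r^{\Delta+1}\psi'\to-\Delta a .
\end{equation}
Here $\Delta=\frac32+2\nu\geqslant3$, and $M$ is assumed nonnegative. A solution is hairy if $a\neq0$, and we then take $a>0$. At the surface we impose
\begin{equation}\label{surface}
\psi(r_s)=0\quad\text{(Dirichlet)}\qquad\text{or}\qquad\psi'(r_s)=0\quad\text{(Neumann)}.
\end{equation}
The shell charge is $Q_s=\cQ(r_s)$. The total charge $Q=\cQ(\infty)$ is finite, since $\cQ'=O(r^{-2\Delta})$.

Equations (\ref{eqMax}) and (\ref{eqpsi}) give
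\begin{equation}\label{virial}
(\phi\cQ)'=-\sigma\cQ^2/r^2-r^2\cB,\qquad (r^2N\psi\psi')'=r^2(\cA+\cC-\cB).
\end{equation}
By the first identity, $\phi\cQ$ decreases to zero at infinity. If it vanishes at some radius, then $\cQ=\phi=0$ beyond that radius, and hence everywhere, because (\ref{eqMax}) is linear in $(\phi,\cQ)$. Thus $qQ_s=0$ implies $\cB=0$, and the second identity together with (\ref{surface}) excludes hair. From now on we take $q>0$ and $Q_s>0$. Then $\phi$ and $\cQ$ are positive and decreasing, and $\sigma$ increases to $1$.

We first estimate the metric. Since $1-\sigma=O(r^{-2\Delta})$, integrating (\ref{eqsigma}) and (\ref{eqN}) from infinity yields
\begin{align}
rg&=r^3-2M+\int_r^\infty\Big[\frac{\cQ^2}{s^2}+\frac{s^2(\cA+\cB+\cC)}{\sigma}\Big]ds,\label{massg}\\
rN&=r^3-2M+\int_r^\infty\Big[3s^2(1-\sigma)+\frac{\sigma\cQ^2}{s^2}+s^2\cC\Big]ds.\label{massN}
\end{align}
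To control the redshift we use the known conserved charge of the planar scaling symmetry \cite{GN,CLY},
\begin{equation}
\mathcal{J}=\frac{r^4}{\sigma}\Big(\frac{H}{r^2}\Big)'+4\phi\cQ
=r^3(\cA+\cB-\cC)+\sigma\Big(3r^3-\frac{\cQ^2}{r}\Big)-3rN+4\phi\cQ .
\end{equation}
Indeed, the field equations imply
\[
\big[r^3(\cA+\cB-\cC)\big]'=-\sigma'\Big(3r^3-\frac{\cQ^2}{r}\Big)+\frac{2\sigma\cQ\cQ'}{r}+r^2(4\cB-3\cC),
\]
and with (\ref{eqN}) and (\ref{virial}) this gives $\mathcal{J}'=0$. At infinity $\mathcal{J}=6M$. Therefore $(H/r^2)'\leqslant6M/r^4$, and integration gives
\begin{equation}\label{redshift}
g\geqslant N\geqslant H\geqslant\bar f\equiv r^2-\frac{2M}{r}.
\end{equation}
Put
\[
r_+=(2M)^{1/3},\qquad \Gamma=r_s^3-2M,\qquad I(r)=\int_r^\infty s^2(\cA+\cB+\cC)\,ds .
\]
Equation (\ref{eqsigma}) reads $-(1/\sigma)'=r^2(\cA+\cB)/(rH)$. For $r_s>r_+$ we have $rH\geqslant\Gamma>0$, so
\begin{equation}\label{sigmabound}
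\frac{1}{\sigma(r)}\leqslant1+\frac{I(r)}{\Gamma}.
\end{equation}

Next we measure the screening by a single number $\tau$, defined by
\begin{equation}\label{tau}
\int_{r_s}^\infty\frac{\cQ}{r^2}\,dr=(1-\tau)\frac{Q_s}{r_s}.
\end{equation}
For a hairy solution $\cQ$ is strictly decreasing, so $0<\tau<1$. The function $r\int_r^\infty\cQ s^{-2}ds=\int_1^\infty\cQ(ru)u^{-2}du$ decreases with $r$, and $\sigma\leqslant1$. Hence
\begin{equation}\label{phibound}
0<\phi(r)\leqslant(1-\tau)\frac{Q_s}{r}\qquad\text{for all }r\geqslant r_s .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{Ybound}
Y\equiv\int_{r_s}^\infty\frac{\cQ^2}{r^2}\,dr\geqslant(1-\tau)^2\frac{Q_s^2}{r_s}.
\end{equation}

The estimates (\ref{massg})--(\ref{Ybound}) do not use the surface condition. If (\ref{surface}) holds, then (\ref{virial}) shows that $I(r_s)=2T$, where $T=\int_{r_s}^\infty r^2\cB\,dr$. Writing $r^2\cB=\phi\,(Q_s-\cQ)'$ and integrating by parts, we find
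\begin{equation}\label{Tbound}
T=\int_{r_s}^\infty\frac{\sigma\cQ(Q_s-\cQ)}{r^2}\,dr\leqslant(1-\tau)\frac{Q_s^2}{r_s}-Y\leqslant\tau(1-\tau)\frac{Q_s^2}{r_s}.
\end{equation}
The energy of the hair is thus bounded by the electrostatic energy of the shell.

\section{Scalar field condensation around charged shells with backreaction}

\subsection{Upper bounds for radii of hairy Dirichlet and Neumann shells}

We compare solutions through their Pr\"ufer angles \cite{CL}. For a nonzero solution of $(r^2Pu')'+r^2Vu=0$ with $P>0$, define a continuous angle by $\cot\theta=-r^2Pu'/u$. For the decaying solutions considered here, we choose the branch with $\theta\to0^+$ at infinity. Then
\begin{equation}\label{prufer}
-\theta'=\frac{\cos^2\theta}{r^2P}+r^2V\sin^2\theta .
\end{equation}
We use Sturm's comparison theorem in the following form. If $P_1\geqslant P_2$ and $V_1\leqslant V_2$ on an interval, and $\theta_1<\theta_2$ at its outer end, then $\theta_1<\theta_2$ on the whole interval.

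From now on $\theta$ denotes the angle of (\ref{eqpsi}), for which $P=N$. As $r$ decreases, it can cross multiples of $\pi$ only upwards. A hairy shell therefore has $\theta(r_s)=k\pi/2$ for an integer $k\geqslant1$, which we call its \emph{order}. If $\psi$ has $n$ zeros in $r>r_s$, then $k=2n+1$ for a Neumann shell and $k=2n+2$ for a Dirichlet shell.

The linear problem of \cite{Peng3} is
\begin{equation}\label{linear}
(r^2fv')'+r^2Uv=0,\qquad f=\bar f+\frac{Q_s^2}{r^2},\qquad U=\frac{q^2Q_s^2}{r^2f}-m^2,\qquad r^\Delta v\to1 .
\end{equation}
We consider it on $r>r_+$ and call its angle $\vartheta$. In this region $r^2f$ is increasing, so $U$ is strictly decreasing. At the outermost point where $\vartheta=\pi/2$, equation (\ref{prufer}) forces $U\geqslant0$. Inside that point $U>0$, so $\vartheta$ is strictly monotonic there. Each level $k\pi/2$ is therefore reached at most once. We call the corresponding radius $R_k$, and set $R_k=r_+$ if the level is not reached. For $r>r_+$,
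\begin{equation}\label{level}
\vartheta(r)>k\pi/2\quad\Longleftrightarrow\quad r<R_k .
\end{equation}
The $R_k>r_+$ are the discrete hairy radii of the linear theory.

We define $\bar v$, $\bar U$, $\bar\vartheta$ and $\bar R_k$ in the same way with $f$ replaced by $\bar f$. The radii $\bar R_k$ depend only on $M$, $m$ and $qQ_s$. For $M=0$ one has $\bar v\propto r^{-3/2}J_\nu(qQ_s/2r^2)$ \cite{PWL}, so
\begin{equation}\label{bessel}
\bar R_k^2=\frac{qQ_s}{2z_k(\nu)}\qquad(M=0).
\end{equation}
Here $z_{2n}(\nu)=j_{\nu,n}$ is the $n$th positive zero of $J_\nu(z)$, and $z_{2n-1}(\nu)$ is the $n$th positive zero of $4zJ_\nu'(z)+3J_\nu(z)$. For $M>0$, the variable $x=\int_r^\infty ds/(s^2\bar f)$ tends to infinity as $r\to r_+$, and
\[
\bar v_{xx}+r^2\big(q^2Q_s^2-m^2r^2\bar f\big)\bar v=0 .
\]
The coefficient tends to a positive constant, so $\bar v$ has infinitely many zeros. In both cases $\bar R_k>r_+$ for every $k$.

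Now consider a hairy solution. If $r_s\leqslant r_+$, then $r_s<\bar R_k$ automatically, so assume $r_s>r_+$. Sturm's theorem cannot be applied directly, because the redshift weakens the mass term in (\ref{eqpsi}). We treat the regions outside and inside $\bar R_1$ separately.

In the outer region we use $w=-r^2g\psi'/\psi$ and $\bar w=\cot\bar\vartheta$, which satisfy
\begin{equation}
w'=\frac{w^2}{r^2g}+r^2\Big(\frac{q^2\phi^2}{H}-m^2\Big)-\frac{\sigma'}{\sigma}\,w,\qquad
\bar w'=\frac{\bar w^2}{r^2\bar f}+r^2\bar U .
\end{equation}
By (\ref{redshift}) and (\ref{phibound}),
\begin{equation}\label{Ucompare}
q^2\phi^2/H-m^2<\bar U .
\end{equation}
Let $r_0=\max\{r_s,\bar R_1\}$, and let $(r_1,\infty)\subset(r_0,\infty)$ be the largest such interval on which $\psi>0$ and $w>0$. It is nonempty by (\ref{infinity}). On this interval $w'-\bar w'<(w^2-\bar w^2)/(r^2g)$, and so
\begin{equation}
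\big[\psi^2(w-\bar w)\big]'<-\frac{\psi^2(w-\bar w)^2}{r^2g}\leqslant0 .
\end{equation}
The bracket is $O(r^{3-2\Delta})$ and vanishes at infinity. It is therefore positive on $[r_1,\infty)$. Since $\psi$ grows inwards on this interval, we get $\psi(r_1)>0$ and $w(r_1)>\bar w(r_1)\geqslant0$. Maximality forces $r_1=r_0$. Without using the surface condition, we have shown that
\begin{equation}\label{outer}
\psi>0\quad\text{and}\quad w>\bar w\geqslant0\qquad\text{for }r\geqslant\max\{r_s,\bar R_1\}.
\end{equation}
Neither condition in (\ref{surface}) can hold in this region. Hence $r_s<\bar R_1$, and $\theta(\bar R_1)<\pi/2=\bar\vartheta(\bar R_1)$.

In the inner region $r_s\leqslant r\leqslant\bar R_1$ we have $\bar U\geqslant0$. Then (\ref{Ucompare}) gives
\[
q^2\phi^2/N-m^2\sigma=\sigma\big(q^2\phi^2/H-m^2\big)\leqslant\sigma\bar U\leqslant\bar U .
\]
As $N\geqslant\bar f$, Sturm's theorem now applies and yields $k\pi/2=\theta(r_s)<\bar\vartheta(r_s)$. We have proved the following.

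\medskip\noindent\textbf{Theorem 1.} \emph{Every hairy shell of order $k$ solving (\ref{eqsigma})--(\ref{surface}) satisfies $r_s<\bar R_k$.}\medskip

To obtain a closed form, let $r_s>r_+$ and $h=1-2M/r_s^3$, so that $\bar f\geqslant hr^2$ for $r\geqslant r_s$. We compare $\bar v$ with the solution
\begin{equation}
u=r^{-3/2}J_{\nu_h}\Big(\frac{qQ_s}{2hr^2}\Big),\qquad \nu_h=\frac14\sqrt{9+\frac{4m^2}{h}},
\end{equation}
of the equation with $P=hr^2$ and $V=q^2Q_s^2/(hr^4)-m^2$. For $M=0$ the two equations coincide. For $M>0$, the cotangents of the angles of $u$ and $\bar v$ behave at infinity as $h(\frac32+2\nu_h)r^3$ and $\Delta r^3$. Since $h(\frac32+2\nu_h)<\Delta$, the angle of $u$ is the larger one near infinity, and by Sturm's theorem also at $r_s$. The same argument works with $m^2$ replaced by $hm^2$ in $V$, which replaces $\nu_h$ by $\nu$. Thus
\begin{equation}\label{closed}
r_s^2-\frac{2M}{r_s}<\frac{qQ_s}{2z_k(\nu_h)}\qquad\text{and}\qquad r_s^2-\frac{2M}{r_s}<\frac{qQ_s}{2z_k(\nu)} .
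\end{equation}
The second inequality is trivially true for $r_s\leqslant r_+$. Since $z_k\geqslant z_2$ for Dirichlet shells, it proves (\ref{headline}).

Using $j_{\nu,1}>\nu$ \cite{Watson}, the first inequality gives for Dirichlet shells
\begin{equation}
h\Big(m^2+\frac94h\Big)r_s^4<q^2Q_s^2 .
\end{equation}
Even this weakened form implies (\ref{oldshell}) when $M=0$. It also implies (\ref{oldstar}), because $h\geqslant\frac12$ for $r_s^3\geqslant4M$. For $M=0$ and $m^2=1$, the Bessel zero tabulated in \cite{PWL} turns (\ref{headline}) into a bound of about $0.37\sqrt{qQ_s}$, against $0.82\sqrt{qQ}$ from (\ref{oldshell}).

\subsection{Construction of hairy shells with continuous radii}

Fix $M$, $Q_s$, $q$, $m$ and $k$, and let $r_+<r_s<R_k$. We integrate inwards from infinity, using the total charge $Q\geqslant0$ and the amplitude $a\geqslant0$ as shooting parameters. We write $\psi=a\chi$, where $\chi$ solves (\ref{eqpsi}) and $r^\Delta\chi\to1$. Then $\theta$, taken as the angle of $\chi$, is also defined at $a=0$.

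\emph{Solutions near infinity.} The vector $\mathbf{y}=r^\Delta(\chi,\,g\chi'/r)^T$ satisfies $r\mathbf{y}'=(\mathsf{K}+\mathsf{E})\mathbf{y}$, with
\begin{equation}
\mathsf{K}=\begin{pmatrix}\Delta&1\\ m^2&\Delta-3\end{pmatrix},\qquad
\mathsf{E}=\begin{pmatrix}0&r^2/g-1\\ -q^2\phi^2/H&-r\sigma'/\sigma\end{pmatrix},
\end{equation}
where $\sigma'/\sigma$ is given by (\ref{eqsigma}). The eigenvalues of $\mathsf{K}$ are $0$ and $2\Delta-3>0$, so $(r/s)^{\mathsf{K}}$ is bounded for $s\geqslant r$. The kernel of $\mathsf{K}$ is spanned by $(1,-\Delta)^T$. We solve
\begin{equation}
\mathbf{y}(r)=\begin{pmatrix}1\\-\Delta\end{pmatrix}-\int_r^\infty\Big(\frac rs\Big)^{\mathsf{K}}\mathsf{E}(s)\,\mathbf{y}(s)\,\frac{ds}{s}
\end{equation}
together with (\ref{massg}) and the integrated forms of (\ref{eqsigma}) and (\ref{eqMax}). The unknowns are $(\mathbf{y},\,r^3-rg,\,\sigma,\,\phi,\,\cQ)$, and the last four have limits $(2M,1,0,Q)$.

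On bounded sets of the unknowns with $\sigma\geqslant\frac12$, every integrand and its first derivatives with respect to the unknowns are $O(s^{-2})$. This holds uniformly for bounded $(Q,a)$. The system is therefore a contraction on a sufficiently distant half-line, and it has a unique solution that depends continuously on $(Q,a)$. For $Q=0$, uniqueness gives $\phi=\cQ=0$. For $Q>0$, both functions are positive and nonincreasing. In either case (\ref{redshift}) holds wherever the solution exists.

\emph{Continuation to the shell.} Suppose that the maximal interval of existence is $(r_1,\infty)$ with $r_1\geqslant r_s$. Fix $r_2>r_1$ and put $\ell=-\ln\sigma$, which is nonnegative and grows inwards. By (\ref{eqsigma}),
\[
\int_r^\infty s\psi'^2\,ds\leqslant\ell(r),\qquad \int_r^\infty s\Big(\frac{q\phi\psi}{N}\Big)^2ds\leqslant\ell(r).
\]
On $(r_1,r_2]$, the first inequality and Cauchy--Schwarz give $|\psi|\leqslant c(1+\ell)^{1/2}$ for some constant $c$. Since $|\cQ'|=qr^2|\psi|\cdot|q\phi\psi/N|$, the second then gives $\cQ\leqslant c(1+\ell)$ after enlarging $c$. Because $\sigma=e^{-\ell}$, the products $\sigma\psi^2$, $\sigma\cQ$ and $\sigma\cQ^2$ are bounded.

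It follows from (\ref{eqN}) and (\ref{eqMax}) that $N$ and $\phi$ are bounded, while $N\geqslant\bar f(r_s)>0$. So (\ref{eqpsi}) is a linear system for $(\chi,r^2N\chi')$ with bounded coefficients, and $\chi$ and $\chi'$ are bounded. Then $\ell$ and $\cQ$ are bounded too, and the solution continues past $r_1$, a contradiction. Every shooting solution thus reaches $r_s$, and $\cQ(r_s)$ and $\theta(r_s)$ are continuous functions of $(Q,a)$.

\emph{A bound on the amplitude.} We claim that there is a constant $a_*$ such that
\begin{equation}\label{apriori}
\cQ(r_s)=Q_s\quad\text{and}\quad\theta(r_s)\geqslant\pi/2\qquad\Longrightarrow\qquad a\leqslant a_* .
\end{equation}
In this paragraph $c$ denotes constants independent of $(Q,a)$. Assume the left side of (\ref{apriori}), with $a>0$. Then $\psi'(r_1)=0$ for some $r_1\geqslant r_s$, and $r_1<\bar R_1$ by (\ref{outer}). The restriction to $r\geqslant r_1$ is a Neumann shell of charge at most $Q_s$. Applying (\ref{Tbound}) to it gives $I(r_1)\leqslant Q_s^2/(2r_s)$.

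For $r\geqslant\bar R_1$, equations (\ref{sigmabound}) and (\ref{massg}) now give $1/\sigma\leqslant c$ and $0\leqslant g-\bar f\leqslant c/r$. Moreover,
\[
\psi(\bar R_1)^2\leqslant\int_{\bar R_1}^\infty r^2N\psi'^2\,dr\int_{\bar R_1}^\infty\frac{dr}{r^2\bar f}\leqslant c .
\]
On the same half-line, (\ref{outer}) implies
\[
\Big(\ln\frac{\psi}{\bar v}\Big)'=\frac{\bar w}{r^2\bar f}-\frac{w}{r^2g}
\leqslant-\frac{\bar v'}{\bar v}\Big(1-\frac{\bar f}{g}\Big)\leqslant\frac{c}{r^4}.
\]
Integrating from $\bar R_1$ to infinity bounds $a=\lim\psi/\bar v$, which proves (\ref{apriori}).

\emph{Matching the surface conditions.} On the rectangle $0\leqslant Q\leqslant2Q_s$, $0\leqslant a\leqslant a_1=a_*+1$, define
\begin{equation}
G_1=\cQ(r_s)-Q_s,\qquad G_2=\theta(r_s)-\frac{k\pi}{2}+\kappa\Big(1-\frac{2a}{a_1}\Big)|G_1| .
\end{equation}
We have $G_1<0$ on the edge $Q=0$. We have $G_1>0$ on the edge $Q=2Q_s$, because $\cQ(r_s)\geqslant Q$.

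On the edge $a=0$, the only zero of $G_1$ is $Q=Q_s$. There $\chi=v$, so $\theta(r_s)>k\pi/2$ by (\ref{level}). On the edge $a=a_1$, every zero of $G_1$ has $\theta(r_s)<\pi/2$ by (\ref{apriori}). By compactness, a large enough constant $\kappa$ makes $G_2$ positive on the whole edge $a=0$ and negative on the whole edge $a=a_1$.

The Poincar\'e--Miranda theorem \cite{Kulpa} states that two continuous functions on a rectangle have a common zero if each takes opposite signs on its own pair of opposite edges. At such a zero $a>0$, $\cQ(r_s)=Q_s$ and $\theta(r_s)=k\pi/2$. This proves the first part of the following statement.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $k\geqslant1$ and every $r_s$ with $r_+<r_s<R_k$, there is a hairy shell of order $k$, radius $r_s$, charge $Q_s$ and total mass $M$. Moreover, the bound of Theorem 1 is the best possible one depending only on $M$, $m$ and $qQ_s$.}\medskip

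For the second part, fix $M$, $m$ and $qQ_s$, and take any $r_s\in(r_+,\bar R_k)$. As $q\to\infty$ we have $Q_s\to0$, and (\ref{linear}) tends to its barred version. Infinity is a regular singular point whose exponents do not depend on $Q_s$, so $\vartheta(r_s)\to\bar\vartheta(r_s)>k\pi/2$. Hence $r_s<R_k$ for all large $q$, and this radius supports hair of order $k$.

In particular, by (\ref{bessel}) the constant in (\ref{headline}) cannot be improved. Theorems 1 and 2 also show that $R_k\leqslant\bar R_k$, so our bounds apply to the linear radii of \cite{Peng3} as well.

\subsection{The exact threshold of condensation}

At fixed $q$, the previous results leave open the interval $R_k\leqslant r_s<\bar R_k$. We now exclude it under condition (\ref{weak}), which reads
\begin{equation}\label{weak1}
2Q_s^2\leqslant r_s\Gamma .
\end{equation}
The idea is that the parameter $\tau$, which measures the screening, also limits the deformation of the metric.

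Consider a hairy shell satisfying (\ref{weak1}). Since $\cQ^2\leqslant Q_s^2\leqslant r_s^4/2$, the integrand in (\ref{massN}) is at least $\cQ^2/s^2$. With (\ref{Ybound}) we obtain
\begin{equation}
r(f-N)\leqslant\int_r^\infty\frac{Q_s^2-\cQ^2}{s^2}\,ds\leqslant\tau(2-\tau)\frac{Q_s^2}{r_s}\leqslant\tau\Gamma\leqslant\tau\,rN .
\end{equation}
From (\ref{sigmabound}) and (\ref{Tbound}) we get $1/\sigma\leqslant1+2T/\Gamma\leqslant1+\tau(1-\tau)$. Therefore
\begin{equation}\label{balance}
(1+\tau)N\geqslant f,\qquad(1+\tau)\sigma\geqslant1 .
\end{equation}

Multiply (\ref{eqpsi}) by the constant $1+\tau$. By (\ref{balance}) and (\ref{phibound}), the resulting equation has $P=(1+\tau)N\geqslant f$ and
\begin{equation}
V=(1+\tau)\Big(\frac{q^2\phi^2}{N}-m^2\sigma\Big)\leqslant(1-\tau^2)^2\,\frac{q^2Q_s^2}{r^2f}-m^2<U .
\end{equation}
Its angle $\tilde\theta$ satisfies $\cot\tilde\theta=(1+\tau)\cot\theta$, so it agrees with $\theta$ at multiples of $\pi/2$. At infinity $\cot\tilde\theta/\cot\vartheta\to1+\tau$, so $\tilde\theta<\vartheta$ at large $r$. Sturm's theorem gives $k\pi/2=\tilde\theta(r_s)<\vartheta(r_s)$, that is, $r_s<R_k$.

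The same estimates show that the hair lowers the mass. Define the shell mass $M_s$ by
\[
g(r_s)=r_s^2-\frac{2M_s}{r_s}+\frac{Q_s^2}{r_s^2}.
\]
This is the total mass of the bald exterior with the same $r_s$, $Q_s$ and $g(r_s)$. By (\ref{massg}) and (\ref{sigmabound}),
\begin{equation}
2(M_s-M)=\frac{Q_s^2}{r_s}-Y+\int_{r_s}^\infty\frac{I'}{\sigma}\,dr\geqslant\frac{Q_s^2}{r_s}-Y-2T-\frac{2T^2}{\Gamma}.
\end{equation}
The first inequality in (\ref{Tbound}) and then (\ref{Ybound}) give $Q_s^2/r_s-Y-2T\geqslant\tau^2Q_s^2/r_s$. The second inequality in (\ref{Tbound}) and (\ref{weak1}) give $2T^2/\Gamma\leqslant\tau^2(1-\tau)^2Q_s^2/r_s$. Hence $M<M_s$. This comparison fixes the potential at infinity and lets the total charge vary.

Together with Theorem 2, this proves the following.

\medskip\noindent\textbf{Theorem 3.} \emph{Suppose that $r_s$, $M$ and $Q_s$ satisfy (\ref{weak}). A hairy shell of order $k$ with these parameters exists if and only if $r_s<R_k$. Every such solution has $M<M_s$.}\medskip

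Condition (\ref{weak1}) is equivalent to $r_s\geqslant r_*$, where $r_*$ is the positive root of $r^4-2Mr=2Q_s^2$. If $R_k\geqslant r_*$, the radii above $r_+$ that support hair of order $k$ therefore form exactly the interval $(r_+,R_k)$.

There is a simple sufficient condition for this. For $r\geqslant r_*$ we have $f\leqslant\frac32r^2$. The equation with $P=\frac32r^2$ and $V=2q^2Q_s^2/(3r^4)-\frac32m^2$ is solved by $r^{-3/2}J_\nu(qQ_s/3r^2)$, and by Sturm's theorem its angle is smaller than $\vartheta$. Thus $R_k>r_*$ whenever
\begin{equation}
qQ_s\geqslant3z_k(\nu)\,r_*^2 .
\end{equation}
For $M=0$ this reduces to $qL\geqslant3\sqrt2\,z_k(\nu)$, whatever the value of $Q_s$.

\subsection{Upper bounds for spherical shells}

The bound $r_s<R_k$ of the last subsection extends to spherical shells, although $\mathcal{J}$ is then no longer conserved. The only change in the field equations is that $3r^2$ in (\ref{eqN}) becomes $1+3r^2/L^2$. We also allow $L=\infty$ when $m>0$, with the falloff $\psi'/\psi\to-m$. Set
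\[
\bar f=1+\frac{r^2}{L^2}-\frac{2M}{r},\qquad f=\bar f+\frac{Q_s^2}{r^2},\qquad \Gamma=r_s\bar f(r_s),
\]
where $M\geqslant0$ is defined by $r(g-\bar f)\to0$. Let $r_+$ be the real zero of $r\bar f$. Since $r^2f$ is still increasing for $r>r_+$, the decaying solution of (\ref{linear}) defines $R_k$ as before.

Assume (\ref{weak1}). The estimates (\ref{tau})--(\ref{Tbound}) use only the Maxwell and scalar equations and $\sigma\leqslant1$, so they are unchanged. In (\ref{massN}), $r^3-2M$ becomes $r\bar f$ and $3s^2$ becomes $1+3s^2/L^2$. This gives $rN\geqslant\Gamma$ directly. Condition (\ref{weak1}) implies $\cQ^2/s^2\leqslant1+3s^2/L^2$, so $(1+\tau)N\geqslant f$ follows as above. Finally, (\ref{eqsigma}) gives
\[
-\ln\sigma\leqslant\frac{2T}{\Gamma}\leqslant\tau(1-\tau)\leqslant\ln(1+\tau).
\]
Both inequalities in (\ref{balance}) therefore hold, and the same comparison yields $r_s<R_k$. In particular $U(r_s)>0$.

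Every spherical hairy shell thus either violates (\ref{weak1}) or satisfies $m^2r_s^2f(r_s)<q^2Q_s^2$. For $m>0$ we conclude that
\begin{equation}\label{spherical}
r_s^2+\frac{r_s^4}{L^2}-2Mr_s<Q_s^2\,\max\Big\{2,\ \frac{q^2}{m^2}-1\Big\}.
\end{equation}
For $L=\infty$ and $q^2\geqslant3m^2$, this is the test-field bound of \cite{Peng1,Peng2}, now proved with full backreaction. In contrast to the nonlinear bound of \cite{Peng4}, it contains only masses and charges.

\section{Conclusions}

We studied static charged scalar hair around planar reflecting shells in AdS without a probe approximation. For Dirichlet and Neumann conditions and any number of nodes, the radius of a hairy shell satisfies $r_s<\bar R_k$. This is the optimal bound in terms of $M$, $m$ and $qQ_s$. It gives the closed formulas (\ref{headline}) and (\ref{closed}), which strengthen the test-field bounds of \cite{PWL,Peng3}.

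We also proved that nonlinear hair of order $k$ exists at every radius in $(r_+,R_k)$. When $r_s^2/L^2-2M/r_s\geqslant2Q_s^2/r_s^2$, it exists if and only if $r_s<R_k$, and it lowers the total mass. In this range, the discrete radii of the linear theory are the upper endpoints of the intervals on which the nonlinear hair exists. For spherical shells, including asymptotically flat ones, we obtained the explicit bound (\ref{spherical}).

When (\ref{weak}) fails, our results do not decide whether hair exists at a given $q$ for $R_k\leqslant r_s<\bar R_k$ or for $r_s\leqslant r_+$. Uniqueness, dynamical stability and existence in the spherical case also remain open.

\end{document}
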